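\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[lined,boxed]{algorithm2e}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\opt{\mathsf{OPT}}
\def\dep{\mathsf{Deposit}}

\title{Online Buy-at-Bulk with Vertex Costs:\\ the Optimal Ratio in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online non-uniform multicommodity buy-at-bulk in undirected graphs whose vertices, as well as edges, carry costs. We give a polynomial-time $O(\log k\cdot\log(nD))$-competitive algorithm, where $n$ is the size of the graph, $k$ is the number of distinct terminal pairs and $D$ is the total demand. For polynomially bounded demands the ratio is $O(\log k\log n)$, which matches the lower bound for the special case of online set cover. In that regime we also obtain a deterministic $O(\log^2 n)$-competitive algorithm. A polylogarithmic ratio for this problem was previously known only in quasi-polynomial time. The main step is to share one multiplicative-weights process among all scales of path length, so that the number of scales is added to $\log n$ rather than multiplied by it. The same procedure gives online algorithms with vertex costs for (i) length-constrained Steiner forest, (ii) priority Steiner forest and (iii) prize-collecting buy-at-bulk.
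\end{abstract}

\section{Introduction}
Buy-at-bulk network design models economies of scale. Each element of a network charges a subadditive function of the traffic through it, and given demands must be routed at least total cost. In the non-uniform problem these functions are unrelated to one another. When the elements include vertices, the problem contains set cover, non-metric facility location and node-weighted Steiner forest. In the online version, each demand must be routed irrevocably when it arrives.

The first online algorithms for the multicommodity problem are due to Ene, Chakrabarty, Krishnaswamy and Panigrahi~\cite{ECKP15}, who reduced it to single-sink instances by solving a linear program online. Nagarajan and Shen~\cite{NS17} recast that program as covering with a sum of $\ell_q$-norms and saved two logarithmic factors. With the known single-sink bounds, their result gives ratio $O(\log^9 n)$ for edge costs and unit demands. For vertex costs, \cite{ECKP15} obtains a polylogarithmic ratio only in quasi-polynomial time; in polynomial time the ratio is $k^{\epsilon}\,\mathrm{polylog}(n)$. As noted there, this falls short of the offline setting, where a polylogarithmic approximation is available in polynomial time~\cite{CHKS10}.

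In this paper we remove this gap and determine the competitive ratio. For polynomially bounded demands, buy-at-bulk with vertex costs turns out to have the same ratio as online set cover.

\subsection{Our Results and Techniques}
We use the standard two-cost formulation, which is equivalent up to constant factors to the one with subadditive functions~\cite{CHKS10,ECKP15}. An undirected graph $G$ with $n$ vertices and edges in total is given. Every vertex and edge has a cost $c\ge0$ and a length $\ell\ge 0$. Requests $(s_i,t_i,\delta_i)$ arrive one at a time, where $s_i\ne t_i$ are connected in $G$ and the demand $\delta_i$ is a positive integer. On each arrival we must fix an $s_i$--$t_i$ path $P_i$. The objective is
\begin{equation}\label{eq:bab}
c\Big(\bigcup_i P_i\Big)+\sum_i\delta_i\,\ell(P_i).
\end{equation}
Let $k\ge2$ bound the number of distinct pairs $\{s_i,t_i\}$, and let $D=\sum_i\delta_i$. Neither is known in advance.

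\begin{theorem}\label{thm:main}
Problem~\eqref{eq:bab} has a polynomial-time randomized online algorithm that is $O(\log k\cdot\log(nD))$-competitive against an oblivious adversary. It also has a polynomial-time deterministic online algorithm that is $O(\log^2(nD))$-competitive.
\end{theorem}

For $D\le\mathrm{poly}(n)$ the two ratios are $O(\log k\log n)$ and $O(\log^2n)$. Online set cover is the special case with one sink and zero lengths. Hence no polynomial-time algorithm has ratio $o(\log k\log n)$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{Kor04}. Up to lower-order factors, this lower bound holds with no restriction on running time; see \cite{AAABN09} for deterministic and \cite{Lev26} for randomized algorithms.

For larger demands, $\log D$ is added to $\log n$ in our bound, whereas in~\cite{ECKP15} it multiplies the whole ratio. We do not know whether the term $\log k\log D$ can be removed, and we claim optimality only for $D\le\mathrm{poly}(n)$.

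\paragraph*{Limitations of previous approaches}
The reduction in~\cite{ECKP15,NS17} calls an online single-sink algorithm as a black box. With vertex costs, no polynomial-time algorithm with a polylogarithmic ratio was known even for a single sink. On the other side, the optimal algorithm for node-weighted Steiner forest~\cite{BEV25} controls connectivity but not path lengths.

One could divide the requests into $O(\log D)$ classes according to the length of the path they should receive, and treat each class separately. However, each class contains online set cover, and the optimum may use the same vertices for all classes. This accounting gives three logarithms. Reusing purchased vertices across classes does not immediately help. A vertex attached to the network by a long path is useless to a request that needs a short one, and each reattachment can cost as much as the vertex itself.

\paragraph*{Our approach}
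We work on a grid of cost scales (\emph{levels}) and length scales (\emph{classes}). At each level, a terminal needs access to a nearby \emph{center}. Greedy spanners on the centers then give short routes. A new center can be charged to the optimum if the terminal's optimal path begins with enough cheap vertices. Otherwise that path soon meets an expensive vertex, and we use multiplicative weights to find a substitute for it.

Three devices let all classes share these weights. First, each center has a parent in the next longer class, so one short attachment serves all longer classes. An expensive vertex therefore has a single current version, namely its best available attachment. Second, when a better attachment becomes available, the new version inherits \emph{half} the weight of the old one. All reattachments together then only double the fractional cost, while a vertex of the optimum loses just one doubling per class. Third, each payment at one level makes a small deposit at every higher level. This creates the centers to which the unknown vertices of the optimum can be attached.

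\paragraph*{Applications}
Section~\ref{sec:app} gives three further consequences, all with vertex costs.

{\bf Length-constrained Steiner forest.} For length bounds in $[1,H]$ we get cost ratio $O(\log k\log(nH))$ with length slack $O(\log^2k)$. For hop constraints this cost ratio is optimal.

{\bf Priority Steiner forest.} With $b+1$ priorities we get ratio $O(\log k\cdot(\log n+b))$.

{\bf Prize-collecting buy-at-bulk.} Theorem~\ref{thm:main} remains true when requests can be rejected for a penalty.

\subsection{Related Work}
Offline non-uniform buy-at-bulk was studied in~\cite{MMP08} for one sink and in~\cite{CHKS10} for many. See Gholami and Hajiaghayi~\cite{GH26} for recent tight results on its approximability and integrality gap. Online algorithms for edge costs appear in~\cite{AA97,GRTU17} for the uniform problem and in~\cite{Mey04} for the non-uniform single-sink problem.

Online node-weighted Steiner problems were studied in~\cite{NPS11,HLP13}. Borst, Eli\'a\v{s} and Venzin~\cite{BEV25} obtained the ratio $O(\log k\log n)$ for Steiner forest, and Borst and Venzin~\cite{BV26} extended it to rent-or-buy. These are the closest earlier results. From~\cite{BEV25} we take the ideas of treating expensive vertices at the boundary of a ball as facilities, and of weighting their cost differently from the cost of the balls.

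Several other ingredients are also known. Distances that combine cost and length come from~\cite{MMP08}. Disjoint balls together with a girth bound come from~\cite{AAB04,BC97}, the greedy spanner from~\cite{ADDJS93}, and the use of online spanners for buy-at-bulk from~\cite{GRTU17}. Counting nearby witnesses before buying is a rent-or-buy technique~\cite{AAB04,Umb15}. The weight update and its rounding follow~\cite{AAABN09}, and passing weight to a successor is in the spirit of the fixed-share method~\cite{HW98}. What is new is the sharing of weights between length classes. The proofs below are self-contained.

\section{Preliminaries}\label{sec:prelim}
Logarithms are to base two.

\paragraph{Normal form.}
Attach to each vertex a pendant vertex of zero cost and length, and move the requests to these pendant vertices. Subdivide each original edge by a vertex that takes over its cost and length. Then remove the length of each vertex and add half of it to each incident edge. Paths between pendant vertices keep their cost and length, and the size of the graph grows by a constant factor.

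So we assume that \emph{only vertices have costs, only edges have lengths, and terminals have cost zero}. From now on $n$ is the number of vertices. Our algorithm buys vertices, and routes each request on a shortest path in the subgraph induced by the bought vertices. Vertices of cost zero count as bought from the start.

\paragraph{Levels, classes and distances.}
Fix a number $\Lambda>0$, integers $J\ge1$ and $b\ge0$, and positive numbers $L_0,\dots,L_b$ with $L_{p+1}\ge2L_p$. Put
\[
r_j=2^{j-J}\Lambda\quad(0\le j\le J),\qquad \lambda=5J,\qquad \sigma=344(J+1)^2 .
\]
We call $j$ a \emph{level}, $p\in\{0,\dots,b\}$ a \emph{class}, and $(j,p)$ a \emph{cell}. Let $c^\circ(Q)$ be the cost of the internal vertices of a path $Q$, and define
\[
d_{j,p}(u,v)=\min_{Q:\,u\text{--}v\text{ path}}\ \Big(\frac{c^\circ(Q)}{r_j}+\frac{\ell(Q)}{L_p}\Big).
\]
This is symmetric, nonincreasing in $j$ and $p$, and computable by a shortest-path algorithm. It satisfies
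\begin{equation}\label{eq:tri}
d_{j,p}(u,w)\le d_{j,p}(u,v)+c_v/r_j+d_{j,p}(v,w).
\end{equation}
In particular, the triangle inequality holds when the middle vertex is a terminal.

A \emph{$(j,p)$-path} is a path attaining the minimum above. If $u$ and $v$ are bought and $d_{j,p}(u,v)\le x$, then buying a $(j,p)$-path between them costs at most $xr_j$, and the path has length at most $xL_p$.

\begin{lemma}\label{lem:prefix}
Let $Q$ be a path between terminals $u,u'$ with $\ell(Q)\le L_p$, and suppose $d_{j,p}(u,u')>2$. Then $Q$ has a prefix $R$, starting at $u$, such that $c(R)>r_j$, the vertices of $R$ other than the last have total cost at most $r_j$, and $d_{j,p}(u,w)\le2$ for all $w\in R$.
\end{lemma}
\begin{proof}
We have $c(Q)>r_j$, since otherwise $d_{j,p}(u,u')\le 2$. Take the shortest prefix of cost more than $r_j$. The part of it from $u$ to any vertex $w$ has internal cost at most $r_j$ and length at most $L_p$.
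\end{proof}

\begin{lemma}\label{lem:girth}
A graph with $N\le2^g$ vertices and no cycle of at most $2g$ edges has at most $2N$ edges.
\end{lemma}
\begin{proof}
Otherwise, repeatedly deleting vertices of degree at most two leaves a nonempty subgraph of minimum degree at least three. From any vertex of it there are at least $3\cdot2^{g-1}>N$ non-backtracking walks of $g$ steps. Two of them have the same end, which gives a cycle of at most $2g$ edges.
\end{proof}

\section{Algorithm and analysis}\label{sec:algo}
The algorithm is built from \emph{attempts}. An attempt $(s,t,p,\beta)$ tries to connect terminals $s$ and $t$ by a path of length about $L_p$, using a budget $\beta\in(0,\infty]$. It \emph{spends} an amount between $0$ and $\beta$, and then succeeds or fails. Spending is a bookkeeping device and is distinct from buying vertices.

\begin{theorem}\label{thm:core}
There is a polynomial-time randomized procedure for handling attempts online, in which the amounts spent and the outcomes do not depend on the random choices. For any sequence of attempts on at most $2^J$ distinct pairs, it has the following properties.
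\begin{enumerate}
\item[(a)] A failed attempt spends its whole budget. After a successful attempt, the bought vertices contain an $s$--$t$ path of length at most $\sigma L_p$.
\item[(b)] At any time, the expected cost of the bought vertices is $O(T+(J+b)\Lambda)$, where $T$ is the total amount spent so far.
\item[(c)] Fix a vertex set $O$ with $c(O)\le\Lambda$. Call an attempt \emph{good} if $O$ contains an $s$--$t$ path of length at most $L_p$. The good attempts together spend at most $\lambda\,(\log n+6(b+1))\,\Lambda$.
\end{enumerate}
If $J\ge\max\{\log n,b\}$, the procedure can be made deterministic.
\end{theorem}

\subsection{The procedure}

\paragraph{Centers and deposits.}
Each cell $(j,p)$ has a set $Z_{j,p}$ of terminals, called its \emph{centers}, and a record of amounts deposited at terminals. Both are initially empty. A terminal $u$ is \emph{near} $(j,p)$ if $d_{j,p}(u,z)\le10$ for some $z\in Z_{j,p}$. For $0<a\le r_j$, the operation $\dep(u,j,p,a)$ is as follows.
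\begin{enumerate}
\item If $u$ is near $(j,q)$ for every $q\ge p$, do nothing. Otherwise let $q\ge p$ be the \emph{largest} class such that $u$ is not near $(j,q)$, and record the amount $a$ at $u$ in cell $(j,q)$.
\item Suppose the amounts recorded in $(j,q)$ at terminals within $d_{j,q}$-distance $5$ of $u$ now total at least $r_j$. Then add $u$ to $Z_{j,q}$. If $q<b$, also choose as its \emph{parent} a center $z\in Z_{j,q+1}$ with $d_{j,q+1}(u,z)\le10$, and buy a $(j,q+1)$-path from $u$ to $z$.
\end{enumerate}
The parent exists by the choice of $q$.

\paragraph{Gates.}
Consider a vertex $v$ with $r_0<c_v\le\Lambda$. Let $j(v)$ be the least level $j$ with $c_v\le r_j$, so that $r_{j(v)}<2c_v$. Define
\[
q(v)=\min\{q:\ d_{j(v),q}(v,z)\le12\text{ for some }z\in Z_{j(v),q}\},
\]
with $q(v)=\infty$ if there is no such class. This value can only decrease over time.

A \emph{gate} is a pair $(v,q)$ consisting of such a vertex and a class. It has a weight $y_{v,q}$, initially zero. The gate $(v,q(v))$ is called \emph{current}. New current gates get their weights by the following rule:
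\begin{equation}\label{eq:inherit}
\begin{aligned}
&\text{when $q(v)$ first becomes finite, set } y_{v,q(v)}=1/n;\\
&\text{when $q(v)$ drops from a finite value $q$ to $q'$, set } y_{v,q'}=y_{v,q}/2 .
\end{aligned}
\end{equation}
A gate that is no longer current keeps its last weight.

Each gate has an independent threshold, uniform in $(0,1]$. It is \emph{opened} as soon as $\lambda y_{v,q}$ reaches the threshold. Opening $(v,q)$ means buying $v$ and a $(j(v),q)$-path from $v$ to a center of $Z_{j(v),q}$ at distance at most $12$. Such a center exists because the gate has positive weight. Opening costs at most $c_v+12r_{j(v)}\le25c_v$, and the path has length at most $12L_q$.

\paragraph{Attempts.}
For a terminal $u$ and a cell $(j,p)$, let
\[
N(u,j,p)=\{(v,q):\ r_j<c_v\le\Lambda,\ \ d_{j,p}(u,v)\le2,\ \ q\le p\}.
\]
The triple $(u,j,p)$ is \emph{covered} if $u$ is near $(j,p)$ or the total weight $y(N(u,j,p))$ is at least $1$. A covered triple remains covered. Attempts are handled by Algorithm~\ref{alg:attempt}. We call one iteration of its loop a \emph{payment}.

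\medskip
\begin{algorithm}[H]
\LinesNumbered
If $\{s,t\}$ has already succeeded in class $p$, succeed and stop\;
If $d_{J,p}(s,t)>2$, spend $\beta$, fail and stop\;
Let $m$ be the least level with $d_{m,p}(s,t)\le2$\;
\While{$\beta>0$ and some $(u,j,p)$ with $u\in\{s,t\}$ and $j<m$ is not covered}{
Spend $a=\min\{r_j,\beta\}$ and set $\beta\leftarrow\beta-a$\;
Multiply the weight of each current gate $(v,q)\in N(u,j,p)$ by $1+\frac{a}{\lambda c_v}$\;
Run $\dep(u,j,p,a)$, and run $\dep(u,j',p,a/\lambda)$ for every level $j'>j$\;
Update all values $q(v)$, apply rule~\eqref{eq:inherit}, and open the gates that have reached their thresholds\;
}
If all these triples are covered, connect $s$ and $t$ and succeed; otherwise fail\;
\caption{The attempt $(s,t,p,\beta)$\label{alg:attempt}}
\end{algorithm}
\medskip

A payment with $a=r_j$ makes $u$ a center of a cell $(j,q)$ that it was not near. Any smaller payment exhausts the budget. So an attempt makes at most $2J(b+1)+1$ payments, and it runs in polynomial time. The centers, weights, payments and outcomes are all determined without reference to the thresholds.

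\paragraph{Connecting a pair.}
For $u\in\{s,t\}$ and $j<m$ we choose an \emph{anchor} $\alpha_j(u)$ and a \emph{representative} $\rho_j(u)$.
\begin{itemize}
\item If $u$ is near $(j,p)$, both are a center of $Z_{j,p}$ within distance $10$ of $u$.
\item Otherwise, choose an open gate $(v,q)\in N(u,j,p)$ and let $\alpha_j(u)=v$. This gate is attached to a center of $Z_{j(v),q}$. Following parents from that center leads to a center of $Z_{j(v),p}$, which we take as $\rho_j(u)$.
\end{itemize}
If $m=0$, or if a required open gate does not exist, we just buy an $(m,p)$-path from $s$ to $t$. Suppose from now on that neither case occurs.

Let $U_{j,p}=\bigcup_{j'\ge j}Z_{j',p}$. In the second case above, $j(v)>j$, and the parent paths have total length at most $10(L_{q+1}+\dots+L_p)\le20L_p$. So in both cases:
\begin{equation}\label{eq:anchor}
\begin{aligned}
&\alpha_j(u)\text{ is bought},\qquad d_{j,p}(u,\alpha_j(u))\le10,\qquad \rho_j(u)\in U_{j,p},\\
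&\text{a bought walk of length at most $32L_p$ joins $\alpha_j(u)$ to $\rho_j(u)$}.
\end{aligned}
\end{equation}

For each cell with $j<J$ we maintain an auxiliary graph $F_{j,p}$ on the growing vertex set $U_{j,p}$, initially without edges. To connect $s$ and $t$, first buy a $(0,p)$-path from $u$ to $\alpha_0(u)$ for both $u\in\{s,t\}$. Then \emph{offer} the following edges, one at a time:
\[
\rho_j(u)\rho_{j+1}(u)\ \text{ to }F_{j,p}\quad(u\in\{s,t\},\ 0\le j\le m-2),\qquad
\rho_{m-1}(s)\rho_{m-1}(t)\ \text{ to }F_{m-1,p}.
\]
An edge offered to $F_{j,p}$ is added only if its ends are currently more than $2(J+1)$ edges apart in $F_{j,p}$. When it is added, we buy a $(j+1,p)$-path between the two corresponding anchors.

By~\eqref{eq:tri} and~\eqref{eq:anchor}, these anchors are at $d_{j+1,p}$-distance at most $10+2+10=22$. So each edge of $F_{j,p}$ costs at most $22r_{j+1}=44r_j$. Its ends are joined by a bought walk of length at most $(32+22+32)L_p=86L_p$.

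\subsection{Analysis}
We begin with two facts about deposits.

\begin{lemma}\label{lem:dep}
The following hold for every cell $(j,q)$.
\begin{enumerate}
\item[(i)] The total amount recorded in the cell is at least $r_j|Z_{j,q}|$.
\item[(ii)] If $c_v\le r_j$, then the total amount recorded in the cell at terminals $u$ with $d_{j,q}(u,v)\le2$ is less than $2r_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
A terminal becomes a center only when it is not near the cell. So the centers are pairwise more than $10$ apart, and no terminal is within distance $5$ of two of them. Each center has amounts totalling at least $r_j$ within distance $5$. This proves (i).

By~\eqref{eq:tri}, any two of the terminals in (ii) are within distance $2+1+2=5$. Consider the deposit that first brings their total to at least $r_j$, if there is one. The total is then less than $2r_j$, and the depositor becomes a center. From then on all these terminals are near $(j,q)$, so none of them records anything more in this cell.
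\end{proof}

Next we bound the fractional cost $Y=\sum_{(v,q)}c_vy_{v,q}$ of all gates, current or not.

\begin{lemma}\label{lem:weights}
Every weight is at most $2$, and $Y\le2(\Lambda+T/\lambda)$.
\end{lemma}
\begin{proof}
A payment is made only when $y(N(u,j,p))<1$. So each weight that it multiplies is below $1$. The factor is at most $2$, because $a\le r_j<c_v$. Rule~\eqref{eq:inherit} also preserves the bound $2$.

The multiplications in one payment increase $Y$ by at most $(a/\lambda)\,y(N(u,j,p))\le a/\lambda$. The initial weights $1/n$ contribute at most $\Lambda$ to $Y$ in total. Every other contribution is inherited. A gate passes on half of its final weight to at most one successor, which has the same vertex. So the inherited contributions total at most $Y/2$. Hence $Y\le\Lambda+T/\lambda+Y/2$.
\end{proof}

\begin{lemma}\label{lem:cost}
Properties (a) and (b) of Theorem~\ref{thm:core} hold.
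\end{lemma}
\begin{proof}
By inspection of Algorithm~\ref{alg:attempt}, a failed attempt spends its whole budget. Consider a successful one. An $(m,p)$-path from $s$ to $t$ has length at most $2L_p$. If no such path was bought, each of $s,t$ is joined to its level-$0$ representative by a bought walk of length at most $42L_p$. The $2m-1$ offered edges form a walk between these two representatives. After an edge has been offered, its ends are at most $2(J+1)$ edges apart in the auxiliary graph. So $s$ and $t$ are joined by a bought walk of length at most
\[
84L_p+(2J-1)\cdot2(J+1)\cdot86L_p\le\sigma L_p .
\]
This proves (a).

For (b), let $W=\sum_{j,p}r_j|Z_{j,p}|$. A payment of $a$ records at most $a+Ja/\lambda\le2a$ in total, so $W\le2T$ by Lemma~\ref{lem:dep}(i). There are four kinds of purchases.

\smallskip\noindent{\bf Parent paths.} These cost at most $10W$.

\smallskip\noindent{\bf Gates.} The gate $(v,q)$ is open with probability at most $\lambda y_{v,q}$. By Lemma~\ref{lem:weights}, the expected cost of opening gates is at most $25\lambda Y\le50(\lambda\Lambda+T)$.

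\smallskip\noindent{\bf Auxiliary edges.} There are at most $2^{J+1}$ terminals, and $F_{j,p}$ has no cycle of at most $2(J+1)$ edges. By Lemma~\ref{lem:girth} it has at most $2|U_{j,p}|$ edges. The cost of all auxiliary edges is therefore at most
\[
\sum_{j,p}88r_j\sum_{j'\ge j}|Z_{j',p}|\le176\sum_{j',p}r_{j'}|Z_{j',p}|=176W.
\]

\smallskip\noindent{\bf Individual paths.} At most $2^J(b+1)$ connections are made, one per pair and class. Each pays at most $20r_0$ for the paths to its first anchors, or for the direct path when $m=0$. This totals at most $20(b+1)\Lambda$.

It remains to account for missing gates. If $y(N(u,j,p))\ge1$, the probability that $N(u,j,p)$ has no open gate is at most $e^{-\lambda}$, because the weights are independent of the thresholds. A connection involves at most $2J$ triples, and its direct path costs at most $2r_m\le2\Lambda$. The expected cost of these direct paths is at most $2^J(b+1)\cdot2Je^{-5J}\cdot2\Lambda\le(b+1)\Lambda$.
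\end{proof}

The next lemma is the main part of the analysis.

\begin{lemma}\label{lem:good}
Property (c) of Theorem~\ref{thm:core} holds.
\end{lemma}
\begin{proof}
Consider a good attempt $(s,t,p,\beta)$, and let $Q\subseteq O$ be an $s$--$t$ path of length at most $L_p$. Since $c(Q)\le\Lambda=r_J$, we have $d_{J,p}(s,t)\le2$. So the attempt spends only through payments.

Consider one of its payments, of amount $a$, for the triple $(u,j,p)$. As $j<m$, we have $d_{j,p}(s,t)>2$. Let $R\subseteq O$ be the prefix of $Q$ starting at $u$ given by Lemma~\ref{lem:prefix}, and let $v$ be its last vertex. We distinguish three types of payments. Here $q(v)$ denotes its value just before the payment.

\smallskip\noindent{\bf Type 1: $c_v\le r_j$.} Then every vertex of $R$ has cost at most $r_j$. Since $u$ is not near $(j,p)$, the amount $a$ is recorded at $u$ in some cell $(j,q)$ with $q\ge p$. Charge $a\,c_w/r_j$ to each $w\in R$. These charges total at least $a$, because $c(R)>r_j$.

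Each $w\in R$ has $d_{j,q}(u,w)\le d_{j,p}(u,w)\le2$. By Lemma~\ref{lem:dep}(ii), a vertex $w\in O$ is charged at most $2c_w$ through any one cell. Payments are made only at levels $j<J$. So type 1 payments total at most $2J(b+1)c(O)\le\lambda(b+1)c(O)$.

\smallskip\noindent{\bf Type 2: $c_v>r_j$ and $q(v)>p$.} Here $r_0<c_v\le\Lambda$ and $j(v)>j$. We claim that $u$ is not near $(j(v),p)$. If it were, then $d_{j(v),p}(u,v)\le2$ and~\eqref{eq:tri} would put $v$ within distance $12$ of a center of that cell, giving $q(v)\le p$.

So the payment records $a/\lambda$ at $u$ in a cell $(j(v),q)$ with $q\ge p$, and $d_{j(v),q}(u,v)\le2$. Since $c_v\le r_{j(v)}$, Lemma~\ref{lem:dep}(ii) applies to $v$ in each of the $b+1$ cells of level $j(v)$. Thus the type 2 payments with this vertex $v$ total at most
\[
\lambda\,(b+1)\cdot2r_{j(v)}\le4\lambda(b+1)c_v .
\]

\smallskip\noindent{\bf Type 3: $c_v>r_j$ and $q(v)\le p$.} The current gate of $v$ lies in $N(u,j,p)$. Its weight is therefore multiplied by $1+x\ge2^x$, where $x=a/(\lambda c_v)\in(0,1]$.

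Follow the weight of the current gate of $v$ through the whole run. It starts at $1/n$. It decreases only when it is halved by rule~\eqref{eq:inherit}, which happens at most $b$ times. By Lemma~\ref{lem:weights} it never exceeds $2$. So the values $x$ sum to at most $\log n+b+1$. Hence the type 3 payments with this vertex $v$ total at most $\lambda(\log n+b+1)c_v$.

\smallskip
Summing the last two bounds over $v\in O$ and adding the first gives $\lambda(\log n+6(b+1))\,c(O)$.
\end{proof}

\paragraph{Derandomization.}
Suppose $J\ge\max\{\log n,b\}$. We replace the thresholds by a potential function, as in~\cite{AAABN09}. Consider all triples $\tau=(u,j,p)$ with $c_u=0$ and $j<J$. Their number $M$ is at most $nJ(b+1)\le2^{3J}$, and the sets $N(\tau)$ are known in advance. Let $C$ be the sum of $c_v$ over the open gates $(v,q)$, and put
\[
\Phi=\sum_{\tau:\ N(\tau)\text{ has no open gate}}e^{\lambda y(N(\tau))}\ +\ M\,e^{(C-2\lambda Y)/\Lambda}.
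\]
Initially $\Phi=2M$. Process the weight increases, including those made by rule~\eqref{eq:inherit}, one gate at a time. Suppose $y_{v,q}$ increases by $\Delta$. If the gate is already open, $\Phi$ does not increase.

Otherwise, imagine opening the gate with probability $1-e^{-\lambda\Delta}\le\lambda\Delta$. Each term of the sum is unchanged in expectation. Since $e^x\le1+2x$ on $[0,1]$, the last term is multiplied in expectation by at most
\[
(1+2\lambda\Delta c_v/\Lambda)\,e^{-2\lambda\Delta c_v/\Lambda}\le1.
\]
So either opening the gate or leaving it closed does not increase $\Phi$, and we choose the better option. Evaluating $\Phi$ to within $1/(4i^2)$ in the $i$-th decision takes polynomial time and keeps $\Phi\le3M$.

As $e^{\lambda}>3M$, every triple with $y(N(\tau))\ge1$ has an open gate. Also $C\le2\lambda Y+\Lambda\ln3$. These two facts replace the two probabilistic estimates in Lemma~\ref{lem:cost}. This completes the proof of Theorem~\ref{thm:core}.

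\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Let $\opt$ be the optimal value of~\eqref{eq:bab} on the whole input. The algorithm runs in phases. Each phase uses a fresh copy of the procedure of Theorem~\ref{thm:core}.

\paragraph{One phase.}
A phase has parameters $\Lambda,J,b$. It handles at most $2^J$ distinct pairs, of total demand at most $2^b$. Set $L_p=2^{p-b}\Lambda$. For a request $(s,t,\delta)$, make attempts in classes $p=0,1,\dots,b$ until one succeeds, and then route the request. The budgets are
\[
\beta_p=\delta\sigma L_p\quad(p<b),\qquad\beta_b=\infty .
\]
The phase is \emph{interrupted} just before the total $T$ spent in it would exceed
\[
B=\lambda(\log n+6(b+1))\Lambda+2\sigma\Lambda .
\]
A failure in class $b$ would spend an infinite amount. So every request is routed unless the phase is interrupted.

A request routed in class $p$ has length cost at most $\delta\sigma L_p$. For $p=0$ these costs total at most $2^b\sigma L_0=\sigma\Lambda$. For $p\ge1$ the bound equals $2\beta_{p-1}$, twice the amount spent by the preceding failed attempt. So the length cost of the phase is at most $\sigma\Lambda+2T$. By Theorem~\ref{thm:core}(b), the phase has expected total cost $O(B)$, whether or not it is interrupted.

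We claim that the phase is not interrupted if $\Lambda\ge\opt$. Let $O$ be the vertex set of an optimal solution, and let $\ell_i^*$ be the length of its path for request $i$. Then $c(O)\le\Lambda$ and $\sum_i\delta_i\ell_i^*\le\Lambda$. In particular $\ell_i^*\le L_b$. An attempt for request $i$ is good whenever $L_p\ge\ell_i^*$. So its attempts that are not good have $p<b$ and $L_p<\ell_i^*$, and they spend at most
\[
\sum_{p:\,L_p<\ell_i^*}\delta_i\sigma L_p\le2\sigma\delta_i\ell_i^* .
\]
Summing over $i$ and applying Theorem~\ref{thm:core}(c) gives $T\le B$.

\paragraph{Choosing the parameters.}
As long as each request has a path $Q$ with $c(Q)+\delta\ell(Q)=0$, use that path. At the first request that has none, initialize $\Lambda$ to the minimum of this quantity over its paths. Then $0<\Lambda\le\opt$. Whenever a phase is interrupted, double $\Lambda$. By the claim, we always have $\Lambda<2\,\opt$.

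Let $J$ be the least power of two such that $2^J$ is at least the number of distinct pairs seen so far. Let $b$ be the least number of the form $2^h\lceil\log n\rceil$, with $h\ge0$ an integer, such that $2^b$ is at least the demand seen so far. Whenever $\Lambda$, $J$ or $b$ changes, start a new phase with the request at hand. The phases do not depend on the random choices, and their number is polynomial in the encoding length of the input.

We have $b\ge\log n$ and $J\le2b$, so $B=O(\Lambda Jb)$. The product $\Lambda Jb$ at least doubles from each phase to the next. Hence the expected total cost is at most a constant times its final value, which is $O(\opt\cdot\log k\cdot\log(nD))$.

For the deterministic algorithm, take $J=b$ throughout and use the deterministic procedure. The same argument gives the ratio $O(\log^2(nD))$.\qed

\section{Applications}\label{sec:app}

\subsection{Length-Constrained Steiner Forest}
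Here request $i$ has a length bound $h_i\in[1,H]$, with $H$ known. The optimum is a cheapest subgraph that contains an $s_i$--$t_i$ path of length at most $h_i$ for every $i$; we assume that one exists. Hop constraints are the case of unit edge lengths and $H=n$. For edge costs, polylogarithmic bicriteria guarantees follow from hop-constrained tree embeddings~\cite{HHZ21,Fil21}.

\begin{theorem}\label{thm:len}
With vertex and edge costs, there is a polynomial-time randomized online algorithm of expected cost $O(\log k\log(nH))\cdot\opt$ that gives each request a path of length $O(\log^2k)\cdot h_i$.
\end{theorem}
\begin{proof}
Take $b=\lceil\log H\rceil$ and $L_p=2^p$. For request $i$, make one attempt with infinite budget, in the least class with $L_p\ge h_i$. On success its path has length at most $2\sigma h_i$. Interrupt a phase just before $T$ would exceed $B=\lambda(\log n+6(b+1))\Lambda$. Each phase then has expected cost $O(B)$. If $\Lambda\ge\opt$, all attempts are good for the optimal solution, so there is no interruption.

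Use paths of cost zero for as long as they meet the length bounds. Then initialize $\Lambda$ to the least positive vertex cost, which is at most $\opt$. Update $\Lambda$ and $J$ as in Section~\ref{sec:main}. The product $\Lambda J$ at least doubles between phases, and the bound follows.
\end{proof}

With hop bound $n$ the constraints are vacuous, and the problem is node-weighted Steiner forest. So for hop constraints the cost ratio $O(\log k\log n)$ matches the set cover lower bound, whatever slack is allowed.

\subsection{Priority Steiner Forest}
Here every vertex, edge and request has a rank in $\{0,\dots,b\}$. A request of rank $p$ must be connected using elements of rank at most $p$, and we assume this is possible. The objective is the cost of the elements bought. Angelopoulos~\cite{Ang19} studied the online single-sink problem with edge costs.

\begin{theorem}
With vertex and edge costs, online priority Steiner forest has a polynomial-time randomized $O(\log k\cdot(\log n+b))$-competitive algorithm.
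\end{theorem}
\begin{proof}
Let $n_0$ be the number of vertices and edges of the original graph. In each phase put $\Gamma=2n_0\sigma$, give each element of rank $q$ the length $\Gamma^q$, and take $L_p=n_0\Gamma^p$. A path that is allowed for rank $p$ has length at most $L_p$. Conversely, a path of length at most $\sigma L_p<\Gamma^{p+1}$ is allowed for rank $p$. Now proceed as in Theorem~\ref{thm:len}, using class $p$ for requests of rank $p$.
\end{proof}

\subsection{Prize-Collecting Buy-at-Bulk}
Here request $i$ may be left unserved, at the price of adding a penalty $\pi_i$ to~\eqref{eq:bab}.

\begin{theorem}
Both bounds of Theorem~\ref{thm:main} hold for prize-collecting buy-at-bulk.
\end{theorem}
\begin{proof}
Modify a phase as follows. Before the attempt in class $p$, reject the request if $\pi_i<\delta_i\sigma L_p$. In class $b$ use the budget $\pi_i$, and reject the request if this attempt fails.

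A rejection of the first kind costs less than the amount allowed in Section~\ref{sec:main} for routing in class $p$. A rejection of the second kind costs exactly what the failed attempt spent. So lengths and penalties together still cost at most $\sigma\Lambda+2T$.

Requests served by the optimum are analyzed as before. A request rejected by the optimum spends at most $2\pi_i$ in the classes below $b$, and at most $\pi_i$ in class $b$. So after raising $B$ by $3\Lambda$, no phase with $\Lambda\ge\opt$ is interrupted. Finally, initialize $\Lambda$ at the first request for which both the penalty and the cheapest path have positive cost, taking the smaller of the two. The rest of the proof is unchanged.
\end{proof}

\end{document}
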